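\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The invariant spectrum of $S^2$ by counting zeros]
{On the invariant spectrum of $S^{2}$:\\ a proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abreu and Freitas proved that the first invariant eigenvalue of an
$S^1$-invariant metric of area $4\pi$ on $S^2$ may take any positive value,
and that for surfaces of revolution in $\R^3$ all invariant eigenvalues have
optimal strict upper bounds, given by zeros of Bessel functions.

We derive both theorems from Sturm comparison, applied to the flux of an
eigenfunction through the parallels. For the first, we choose the
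eigenfunction and solve for the metric. For the second, a single comparison
with an explicit function gives strict bounds from above and from below, and
these contain the optimality statement. The argument needs no Hardy
inequality, no spectral theory of singular metrics, and no result on
continuity or convergence of eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~Hersch~\cite{hers}, the round metric has the largest first
positive Laplace eigenvalue, namely $2$, among all metrics of area $4\pi$ on
$S^2$. M.~Abreu and P.~Freitas~\cite{abfr} asked what becomes of this result
when both the metric and the eigenfunctions are rotationally symmetric.

Throughout, an \emph{invariant metric} is a smooth metric $g$ on $S^2$ of area
$4\pi$ which is preserved by the standard $S^1$-action, and
$$0=\la_0(g)<\la_1(g)<\la_2(g)<\cdots$$
are the eigenvalues of its Laplacian on $S^1$-invariant functions. Our aim is
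to give short and complete proofs of the two theorems of~\cite{abfr}. The
first shows that symmetry alone puts no constraint on $\la_1$.

\begin{theorem}[Abreu--Freitas]\label{thm1}
For every $\la>0$ there is an invariant metric $g$ with $\la_1(g)=\la$. It can
be chosen to have Gauss curvature $1$ at both poles.
\end{theorem}

For the second, let $\xi_1<\xi_3<\cdots$ be the positive zeros of the Bessel
function $J_0$, and $\xi_2<\xi_4<\cdots$ those of $J_0'$.

\begin{theorem}[Abreu--Freitas]\label{thm2}
If the invariant metric $g$ is that of a surface of revolution in $\R^3$, then
$$\la_j(g)<\frac{\xi_j^2}{2}\qquad\mbox{for all } j\geq 1,$$
and so $\la_1(g)<\xi_1^2/2\approx 2.89$. None of these constants can be
lowered.
\end{theorem}

\begin{corollary}[Abreu--Freitas]\label{cor1}
The same inequalities hold, and are again optimal, for invariant metrics of
non-negative Gauss curvature.
\end{corollary}

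We obtain the last two statements from an estimate valid for all invariant
metrics. Given a parallel, that is, a circular orbit, let $L$ be its length and
$A$ the area of the smaller of the two caps that it bounds. Put
$$Q=\frac{L^2}{4\pi A}\ .$$

\begin{theorem}\label{thm3}
For every invariant metric $g$ and every $j\geq1$,
$$\frac{\xi_j^2}{2}\,\inf Q\ <\ \la_j(g)\ <\ \frac{\xi_j^2}{2}\,\sup Q\ ,$$
where the infimum and supremum are taken over all parallels.
\end{theorem}

Surfaces of revolution have $Q\leq1$, and thin oblate ellipsoids have $Q$
uniformly close to $1$. Thus Theorem~\ref{thm3} accounts at once for the
bounds in Theorem~\ref{thm2}, their strictness and their optimality.

Let us compare this with earlier proofs. M.~Engman~\cite{eng1} showed by a
trace formula that $\la_1$ is unbounded. In~\cite{abfr}, Theorem~\ref{thm1}
comes from a weighted Hardy inequality and from several degenerating families
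of metrics, with intermediate values supplied by continuity of $\la_1$. Here
one formula gives a metric with the required eigenvalue and curvature, and no
eigenvalue has to be estimated.

The proofs of Theorem~\ref{thm2} that we know are the original one and those
contained in its generalizations by B.~Colbois, E.~Dryden and
A.~El~Soufi~\cite{cde} and by M.~Hajli~\cite{hajl}. All of them compare the
Rayleigh quotient of $g$ with that of a singular surface, the double flat
disc. On that route one has to determine the invariant spectrum of the
singular problem, exclude equality, and show that smooth surfaces approximate
that spectrum. (The last two steps are only indicated in~\cite{abfr}; a general
convergence theorem for flattened hypersurfaces is proved in~\cite{bofr}.)
Here these three steps are replaced by counting the zeros of one explicit
function. From spectral theory we use only Rayleigh's principle for a smooth
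metric.

Several ingredients are borrowed. The moment map coordinate is used
in~\cite{abfr,eng1,eng2}. The inequality $Q\leq 1$, the Bessel functions and
the choice of ellipsoids come from~\cite{abfr}. Passing from an eigenfunction
to its flux is a classical transformation, and amounts to working with
invariant $1$-forms, as Engman did for his trace formula. The two lemmas of
\S 2 are the arguments of Sturm and Courant (see~\cite{cohi}), written out
because our equation is singular at the poles. Their consequence,
Proposition~\ref{key}, is an enclosure of the type introduced by
J.~Barta~\cite{bart}; for bounds on higher Sturm--Liouville eigenvalues
compare~\cite{macd}. Solving for a coefficient in terms of an eigenfunction is
a familiar device in inverse problems. What this note contributes is the way
these tools are combined.

In \S 2 we set up the coordinates and prove Proposition~\ref{key}. We then
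prove Theorem~\ref{thm1} in \S 3, and the remaining statements in \S 4.

\section{Preliminaries and background}

\subsection{Invariant metrics}

In geodesic polar coordinates about a pole, an invariant metric is
$dt^2+r(t)^2d\theta^2$, $0<t<\ell$. The function $r$ is smooth on $[0,\ell]$
and positive inside, with $r(0)=r(\ell)=0$ and $\dot r(0)=1=-\dot r(\ell)$. The
Gauss curvature is $K=-\ddot r/r$. Since the area is $4\pi$, the moment map
$x=-1+\int_0^t r$ ranges over $[-1,1]$. Regard $a=r^2$ as a function of $x$,
and write a prime for $d/dx=r^{-1}d/dt$. Then
\begin{equation}\label{eq:metric}
g=\frac{dx^2}{a}+a\,d\theta^2,\qquad a'=2\dot r,\qquad K=-\frac{a''}{2}\ .
\end{equation}
The area element is $dx\,d\theta$, so the parallel at level $x$ has
$L=2\pi\sqrt a$ and $A=2\pi(1-|x|)$. Hence
\begin{equation}\label{eq:Q}
Q(x)=\frac{a(x)}{2(1-|x|)}\ .
\end{equation}

Conversely, let $a\in C^\infty[-1,1]$ satisfy
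\begin{equation}\label{eq:adm}
a>0 \mbox{ on }(-1,1),\qquad a(\pm1)=0,\qquad a'(\pm1)=\mp2\ .
\end{equation}
Then $b=a/(1-x^2)$ is smooth and positive on $[-1,1]$, with $b(\pm1)=1$. Take
for $x$ the height function on the unit sphere, whose metric is
$g_0=dx^2/(1-x^2)+(1-x^2)\,d\theta^2$. We have
$$\frac{dx^2}{a}+a\,d\theta^2=b\,g_0+\frac{1-b^2}{b\,(1-x^2)}\,dx^2\ .$$
The right-hand side is smooth on $S^2$ and equals $g_0$ at the poles, so this
is an invariant metric.

\subsection{The Laplacian and the flux}

Fix an invariant metric $g$, and let $u_j$ be an invariant eigenfunction for
$\la_j=\la_j(g)$. By~(\ref{eq:metric}), $-(au_j')'=\la_ju_j$. Up to a factor
$2\pi$, the flux of $\nabla u_j$ through a parallel is
$$v_j=au_j'=r\dot u_j\ .$$
It vanishes at the poles, and its derivative $v_j'=-\la_ju_j$ is continuous on
$[-1,1]$.

Given a continuous function $\mu$ on $(-1,1)$, we call a nonzero function
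$w\in C^1[-1,1]\cap C^2(-1,1)$ a \emph{$\mu$-solution} if
$$a\,w''+\mu\,w=0,\qquad w(-1)=w(1)=0\ ,$$
and we write $Z(w)$ for the number of its zeros in $(-1,1)$. For $j\geq1$, the
flux $v_j$ is a $\la_j$-solution. The Wronskian of two $\la_j$-solutions is
constant and vanishes at $\pm1$, which is why the invariant eigenvalues are
simple.

\subsection{The invariant eigenvalues}

\begin{lem}\label{sturm}
Let $v$ be a $\mu$-solution with $Z(v)<\infty$, and let $w$ be a
$\nu$-solution. If $\mu\leq\nu$ and $\mu\not\equiv\nu$, then $Z(w)>Z(v)$.
\end{lem}

\begin{proof}
The zeros of $v$ cut $(-1,1)$ into $Z(v)+1$ open intervals. Suppose that $w$
has no zero in one of them, $(\alpha,\beta)$, and choose signs so that $v,w>0$
there. Then $W=v'w-vw'$ satisfies
$$W'=(\nu-\mu)\,vw/a\geq0,\qquad W(\alpha)\geq0\geq W(\beta)\ ,$$
so $W\equiv0$ on $(\alpha,\beta)$. On this interval, therefore, $\mu=\nu$ and
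$w$ is a multiple of $v$; in particular $w(\alpha)=w(\beta)=0$.

Since $\mu\not\equiv\nu$, one of the intervals, say $I$, must contain a zero of
$w$. By the above, $w$ also has a zero in $(\alpha,\beta]$ for each interval to
the left of $I$, and in $[\alpha,\beta)$ for each interval to the right. These
are $Z(v)+1$ distinct points of $(-1,1)$.
\end{proof}

\begin{lem}\label{courant}
$Z(v_j)=j-1$ for all $j\geq1$.
\end{lem}

\begin{proof}
Suppose that $Z(v_j)\geq j$. By Rolle's theorem, $u_j=-v_j'/\la_j$ has zeros
$x_0<\cdots<x_j$ in $(-1,1)$. Put $x_{-1}=-1$, and let $f$ be $c_iu_j$ on
$[x_{i-1},x_i]$, $0\leq i\leq j$, and $0$ on $[x_j,1]$. This is an invariant
Lipschitz function on $S^2$. Choose the $j+1$ constants $c_i$, not all zero, to
make it orthogonal to $u_0,\ldots,u_{j-1}$. Integration by parts on each piece
gives $\int a(f')^2dx=\la_j\int f^2dx$. By the equality case of Rayleigh's
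principle, $f$ is an eigenfunction. But $f$ vanishes on an interval, which
contradicts uniqueness for the equation $-(af')'=\la_jf$.

Thus $Z(v_j)\leq j-1$ for all $j$. Equality follows, because
$Z(v_1)<Z(v_2)<\cdots$ by Lemma~\ref{sturm}.
\end{proof}

\begin{prop}\label{key}
If there is a $\mu$-solution $w$ with $Z(w)=j-1$, then
$$\mbox{either}\quad \mu\equiv\la_j\quad\mbox{or}\quad
\inf\mu<\la_j<\sup\mu\ .$$
\end{prop}

\begin{proof}
We have $Z(w)=Z(v_j)$ by Lemma~\ref{courant}. If $\mu\not\equiv\la_j$, then
Lemma~\ref{sturm} excludes both $\mu\leq\la_j$ and $\mu\geq\la_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Fix $\la>0$. We prescribe an increasing eigenfunction $u$ through its
derivative
$$p(x)=\exp\left(\frac{2-\la}{8}\,(1-x^2)+c\,(1-x^2)^2\right).$$
This function is even and positive, with $p(1)=1$ and $p'(1)=(\la-2)/4$. As
$c$ runs through $\R$, the integral $\int_0^1p$ increases continuously from $0$
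to $\infty$; choose $c$ so that it equals $2/\la$. Now set
$$u(x)=\int_0^xp\ ,\qquad w(x)=\la\int_x^1u\ ,\qquad a=\frac{w}{p}\ .$$
Since $u$ is odd, $w$ and $a$ are even and vanish at $\pm1$. They are positive
on $(-1,1)$, because $w''=-\la p<0$. Differentiating $w=ap$ once and twice at
$x=1$ gives
$$a'(1)=-\la u(1)=-2,\qquad a''(1)=-\la-2a'(1)p'(1)=-2\ .$$
So $a$ satisfies~(\ref{eq:adm}) and defines an invariant metric $g$, which
by~(\ref{eq:metric}) has $K=1$ at both poles. Finally,
$aw''=-\la ap=-\la w$, so $w$ is a $\la$-solution with $Z(w)=0$.
Proposition~\ref{key} gives $\la_1(g)=\la$. \qed

\section{Proof of Theorem~\ref{thm2}}

\subsection{The two-sided estimate}

We first prove Theorem~\ref{thm3}. Bessel's equation reads
$(sJ_0'(s))'=-sJ_0(s)$. Rolle's theorem, applied to $J_0$ and to $sJ_0'$, shows
that their zeros alternate: $0<\xi_1<\xi_2<\xi_3<\cdots$.

Fix $j\geq1$. For $0\leq x\leq1$ put $s=\xi_j\sqrt{1-x}$ and $w(x)=sJ_0'(s)$.
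Then $w(1)=0$ and, since $ds/dx=-\xi_j^2/(2s)$,
$$w'=\frac{\xi_j^2}{2}\,J_0(s),\qquad w''=-\frac{\xi_j^2}{4(1-x)}\,w\ .$$
If $j$ is odd then $w'(0)=0$, and we extend $w$ to $[-1,1]$ as an even
function. If $j$ is even then $w(0)=w''(0)=0$, and we extend it as an odd
function. In both cases, by~(\ref{eq:Q}), we obtain a $\mu$-solution with
$$\mu=\frac{\xi_j^2}{2}\,Q\ .$$
Its zeros in $(-1,1)$ are the points where $\xi_j\sqrt{1-|x|}=\xi_i$ with $i$
even. There are two for each even $i$ with $2\leq i<j$, and one more, $x=0$,
when $j$ is even. Hence $Z(w)=j-1$.

The function $Q$ is not constant, because $a$ is differentiable at $0$ and
$1-|x|$ is not. So Proposition~\ref{key} gives $\inf\mu<\la_j<\sup\mu$, which
is Theorem~\ref{thm3}. \qed

\subsection{The upper bounds}

On a surface of revolution in $\R^3$, $r$ is the distance to the axis and $t$
is arclength along a meridian, so $|\dot r|\leq1$. The same holds if $K\geq0$,
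since $\dot r$ then goes monotonically from $1$ to $-1$. In either case
$|a'|\leq2$ by~(\ref{eq:metric}). As $a(\pm1)=0$, it follows that
$a\leq2(1-|x|)$, that is, $Q\leq1$. Theorem~\ref{thm3} now gives
$\la_j(g)<\xi_j^2/2$.

\subsection{Optimality}

For $\eps>0$, let $g_\eps$ be the metric of the ellipsoid of revolution with
profile $(r,z)=R\,(\sin\phi,\eps\cos\phi)$, $0\leq\phi\leq\pi$, where $R$ is
chosen to make the area $4\pi$. Its curvature is positive. For
$0<\phi\leq\pi/2$, the smaller cap bounded by the parallel at $\phi$ has area
\begin{align*}
A&=2\pi R^2\int_0^\phi\sin\psi\,\sqrt{\cos^2\psi+\eps^2\sin^2\psi}\;d\psi
\ \leq\ 2\pi R^2\int_0^\phi\sin\psi\,(\cos\psi+\eps)\,d\psi\\
&=\pi R^2\left(\sin^2\phi+2\eps(1-\cos\phi)\right)
\ \leq\ (1+2\eps)\,\pi r^2\ .
\end{align*}
By symmetry, $Q=\pi r^2/A\geq1/(1+2\eps)$ on every parallel, and
Theorem~\ref{thm3} gives
$$\la_j(g_\eps)>\frac{1}{1+2\eps}\cdot\frac{\xi_j^2}{2}
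\qquad\mbox{for all } j\geq1\ .$$
Since $\eps$ is arbitrary, the proofs of Theorem~\ref{thm2} and
Corollary~\ref{cor1} are complete. \qed

\begin{thebibliography}{9999}

\bibitem[AF]{abfr} M. Abreu and P. Freitas, `On the invariant spectrum of
$S^1$-invariant metrics on $S^2$', Proc. London Math. Soc. {\bf 84} (2002),
213--230; arXiv:math/9909181.

\bibitem[B]{bart} J. Barta, `Sur la vibration fondamentale d'une membrane',
C. R. Acad. Sci. Paris {\bf 204} (1937), 472--473.

\bibitem[BF]{bofr} D. Borisov and P. Freitas, `On the spectrum of deformations
of compact double-sided flat hypersurfaces', arXiv:1210.4088.

\bibitem[CDE]{cde} B. Colbois, E. B. Dryden and A. El Soufi, `Extremal
$G$-invariant eigenvalues of the Laplacian of $G$-invariant metrics', Math. Z.
{\bf 258} (2008), 29--41.

\bibitem[CH]{cohi} R. Courant and D. Hilbert, {\em Methods of Mathematical
Physics}, Vol.~I, Interscience, New York 1953.

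\bibitem[E1]{eng1} M. Engman, `Trace formulae for $S^1$ invariant Green's
operators on $S^2$', Manuscripta Math. {\bf 93} (1997), 357--368.

\bibitem[E2]{eng2} M. Engman, `The spectrum and isometric embeddings of
surfaces of revolution', arXiv:math/9910038.

\bibitem[Ha]{hajl} M. Hajli, `On the invariant spectrum on $\mathbb{P}^1$',
arXiv:1311.0784.

\bibitem[He]{hers} J. Hersch, `Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes', C. R. Acad. Sci. Paris S\'er. A-B
{\bf 270} (1970), A1645--A1648.

\bibitem[M]{macd} J. K. L. MacDonald, `On bounds for parameters in $n$-noded
solutions of Sturm--Liouville equations', Bull. Amer. Math. Soc. {\bf 45}
(1939).

\end{thebibliography}
\end{document}
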